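\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Bir}{\mathrm{Bir}}
\newcommand{\Tan}{\mathrm{Tan}}
\newcommand{\Deck}{\mathrm{Deck}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\eorb}{e_{\mathrm{orb}}}

\begin{document}

\title{Foliations and Cremona groups with collinear orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cerveau and D\'eserti asked when the covering defined by the Gauss map of a plane foliation has birational automorphisms. We determine all foliations for which it has at least $24$ of them, with no assumption on the degree, the singularities or the monodromy. In particular, a finite group of plane Cremona transformations of order at least $24$ with collinear orbits preserves a pencil of lines. This follows from a uniformity theorem: unless its polar curves are rational, a foliation is induced by a bounded number of Cremona transformations. We also construct trivolutions with collinear orbits that preserve no pencil of lines, and we show that in higher dimension every finite group occurs.

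\smallskip
\noindent\textit{Mathematics Subject Classification (2020). --- 14E07, 37F75, 14J26.}
\end{abstract}

\maketitle

\section{Introduction}

\noindent We study the birational transformations of the complex projective plane that move each point along its tangent line to a given foliation. The Gauss map of a foliation $\F$ of degree $d\geq 1$ is generically a covering with $d$ sheets. Its birational automorphisms form a finite subgroup $\Deck(\F)$ of the Cremona group, whose orbits consist of collinear points. Cerveau and D\'eserti proposed this as a way of producing periodic transformations, and asked under which conditions such automorphisms exist (\cite[\S 2.2]{CD}). They showed that generic quadratic foliations give the Geiser involutions, and they gave a criterion and examples for trivolutions in degree $3$. Beltr\'an, Falla Luza, Mar\'in and Nicolau then studied the case where the covering is Galois (\cite{BFMN}). They characterized it by means of the inflection curve and the singular points, and they classified the homogeneous Galois foliations, whose groups are the finite subgroups of $\PGL_2(\C)$. The dual webs of the latter are studied in \cite{BM}.

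\noindent Here the foliation is arbitrary. In particular the covering need not be Galois, and $d$ may be much larger than the order of the group. We show that \emph{if $\Deck(\F)$ has at least $24$ elements, then in suitable affine coordinates $\F$ is given by the linear differential equation
$$\big(c_0(x)-xc_2(x)\big)\,y'=c_1(x)-yc_2(x),$$
and $\Deck(\F)$ is the group of homographies of $x$ that leave the map $(c_0:c_1:c_2)$ unchanged} (Theorem~\ref{classification}). In degree at least $529$, thirteen elements suffice. This gives explicit formulas for all the finite subgroups of the Cremona group of order at least $24$ with collinear orbits, apart from those that preserve each line of a pencil.

\noindent The classification follows from a statement in which no group appears. A birational map $\varphi\neq\mathrm{id}$ induces a foliation, whose tangent at $m$ is the line joining $m$ to $\varphi(m)$ (\cite{CD2}). It is observed in \cite[\S 4]{CD} that infinitely many involutions may induce the same foliation, and such cases are described there as exceptional. We determine the exceptional foliations: \emph{a foliation of positive degree is induced by infinitely many birational maps if and only if its general polar curve is rational, and for all other foliations the number of these maps is bounded by an absolute constant}. Counting the identity, this number is at most $23$ in degree $d\geq 24$, and at most $12$ in degree $d\geq 529$ (Theorem~\ref{uniform} and Proposition~\ref{genuszero}).

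\noindent The idea is to regard each of these maps as a section of a pencil of polar curves. The Hodge index theorem shows that the sections meet each other rather little, as in Mumford's work on the Mordell conjecture (\cite{Mu}), and that their self-intersection is close to $-2g$ on average, where $g$ is the genus of the pencil. A logarithmic Bogomolov--Miyaoka--Yau inequality then limits their number. The use of such inequalities to bound configurations of rational curves goes back to Hirzebruch and Miyaoka (\cite{Hi,Mi}); we need the version due to Langer (\cite{La}).

\noindent Two constructions show the limits of this rigidity. Some lower bound on the order is necessary: the sections of an elliptic surface produce foliations of unbounded degree with a trivolution that preserves no pencil of lines (Theorem~\ref{exotic}). The same examples show that the bound $12$ cannot be lowered below $6$. The dimension matters too: after adding variables, every finite group of Cremona transformations becomes the Galois group of a foliation by curves (Theorem~\ref{stable}).

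\section{Some definitions and notation}

\subsection{Foliations}

\noindent We work over $\C$. A foliation $\F$ of degree $d$ on $\PP^2$ is given by a form $\omega_0\,\mathrm{d}x+\omega_1\,\mathrm{d}y+\omega_2\,\mathrm{d}z$, where the $\omega_i$ are homogeneous polynomials of degree $d+1$ without common factor and $x\omega_0+y\omega_1+z\omega_2=0$. Its \textsl{Gauss map} $\G=(\omega_0:\omega_1:\omega_2)\colon\PP^2\dashrightarrow\check\PP^2$ sends a point to the tangent line of its leaf. If $d=0$, then $\F$ is a pencil of lines. If $d\geq 1$, then $\G$ is dominant of topological degree $d$. We assume $d\geq 1$ unless otherwise stated.

\noindent The \textsl{polar curve} of a point $p$ is the closure of $\{m\mid p\in\G(m)\}$. For general $p$ it is irreducible of degree $d+1$ (\emph{see} \cite{Mo}). Its geometric genus $g$ is the \textsl{polar genus} of $\F$; thus $g\leq d(d-1)/2$.

\subsection{Birational transformations}

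\begin{defi}
A map $\varphi\in\Bir(\PP^2)$ is \textsl{tangent} to $\F$ if $\varphi(m)\in\G(m)$ for general $m$. We write $\Tan(\F)$ for the set of these maps, and we put
$$\Deck(\F)=\{\tau\in\Bir(\PP^2)\mid\G\circ\tau=\G\}.$$
\end{defi}

\noindent So $\Tan(\F)$ consists of the identity and of the maps that induce $\F$. The group $\Deck(\F)$ has order at most $d$. It is contained in $\Tan(\F)$, because $\tau(m)\in\G(\tau(m))=\G(m)$.

\noindent A group of birational transformations has \textsl{collinear orbits} if the orbit of a general point lies on a line.

\begin{lem}\label{collinear}
Let $G\subset\Bir(\PP^2)$ be a non-trivial finite group with collinear orbits. Either $G$ preserves each line of a pencil, or $G\subset\Deck(\F)$ for a foliation $\F$ of positive degree.
\end{lem}

\begin{proof}
The line that contains the orbit of $m$ depends rationally on $m$ and passes through $m$. It therefore defines the Gauss map of a foliation, and this map is $G$-invariant. The two cases correspond to $d=0$ and $d\geq 1$.
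\end{proof}

\subsection{Orbifold Euler numbers}

\noindent We write $e$ for the topological Euler characteristic. Let $W$ be a smooth projective surface and $\Delta=\sum\alpha_i\Delta_i$ a $\mathbb{Q}$-divisor with $0<\alpha_i\leq 1$. Let $\Sigma$ be the singular set of the support of $\Delta$. Langer attaches a number $\eorb(P)$ to each $P\in\Sigma$ and sets
$$\eorb(W,\Delta)=e(W\smallsetminus\mathrm{Supp}\,\Delta)+\sum_i(1-\alpha_i)\,e(\Delta_i\smallsetminus\Sigma)+\sum_{P\in\Sigma}\eorb(P).$$

\begin{thm}[{\cite[Theorem 0.1, (0.2.3) and \S 3]{La}}]\label{langer}
Assume that $(W,\Delta)$ is log canonical.
\begin{enumerate}
\item One has $\eorb(P)\leq(1-\frac12\mathrm{mult}_P\Delta)^2$. Moreover $\eorb(P)=0$ at a normal crossing of two components one of which has coefficient $1$.
\item If a positive multiple of $K_W+\Delta$ is effective, then $(K_W+\Delta)^2\leq 3\,\eorb(W,\Delta)$.
\end{enumerate}
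\end{thm}

\noindent Recall that the pair is log canonical at normal crossings and at points where $\mathrm{mult}_P\Delta\leq 1$.

\section{Foliations of positive polar genus and tangent transformations}

\noindent This section is devoted to the following statement.

\begin{thm}\label{uniform}
Let $\F$ be a foliation on $\PP^2$ of degree $d$ and polar genus $g\geq 1$. The set $\Tan(\F)$ is finite, and its cardinality is bounded by a constant independent of $\F$ and $d$. It has at most $23$ elements if $d\geq 24$, and at most $12$ elements if $d\geq 529$.
\end{thm}

\subsection{Construction of a surface and first properties}\label{surface}

\noindent Let $N$ be the normalization of $\check\PP^2$ in the field extension defined by $\G$, and let $S$ be the minimal resolution of $N$. This is a smooth rational surface. It comes with a birational map $\pi\colon S\dashrightarrow\PP^2$ and a morphism $\gamma=\G\circ\pi\colon S\to\check\PP^2$ that contracts no $(-1)$-curve. The group $\Deck(\F)$ acts on $S$ by automorphisms.

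\noindent Let $L$ be the pull-back by $\gamma$ of the class of a line. It is nef, $L^2=d$, and the preimage $C$ of a general line is a smooth connected curve of genus $g$. Put
$$A=K_S+L,\qquad a=A\cdot L=2g-2,\qquad b=A^2 .$$
If $\rho$ denotes the Picard number of $S$, then
\begin{equation}\label{picard}
b-2a+d=K_S^2=10-\rho\leq 9.
\end{equation}
The next lemma is classical adjunction theory.

\begin{lem}\label{adjoint}
Assume $g\geq 1$. Then $A$ is nef, so that $b\geq 0$.
\begin{enumerate}
\item If $b>0$, then $b\geq a/2-1$.
\item If $b=0$ and $a>0$, then $A\equiv\frac a2F$, where $F$ is the fibre of a fibration of $S$ by rational curves. A smooth rational curve $\lambda\subset S$ with $\lambda\cdot F=2$ satisfies $\lambda^2\leq 4$.
\end{enumerate}
\end{lem}

\begin{proof}
As $S$ is rational, restriction to $C$ gives $h^0(A)=g\geq 1$. An irreducible curve $E$ with $A\cdot E<0$ would therefore satisfy $E^2<0$ and $K_S\cdot E<-L\cdot E\leq 0$. It would be a $(-1)$-curve contracted by $\gamma$. Hence $A$ is nef.

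If $b>0$, the Kawamata--Viehweg vanishing theorem gives $0\leq h^0(K_S+A)=1+b-a/2$.

Suppose $b=0<a$. The moving part $M$ of $|A|$ is non-zero, and $0\leq M^2\leq A\cdot M\leq A^2=0$. So $|M|$ is composed with a fibration, whose general fibre $F$ satisfies $A\cdot F=0$. By the Hodge index theorem, $A$ is proportional to $F$. Since $K_S\cdot F=-L\cdot F<0$, the curve $F$ is rational and $L\cdot F=2$. Thus $A\equiv\frac a2F$.

Finally, contract curves in the fibres to reach a Hirzebruch surface. The image of $\lambda$ is a bisection. If its arithmetic genus is $p$, its self-intersection is $4p+4$. Its proper and infinitely near points have multiplicity at most $2$, and $\lambda$ is smooth and rational, so exactly $p$ double points are blown up in $S$. Hence $\lambda^2\leq 4$.
\end{proof}

\subsection{Tangent transformations as sections}\label{sections}

\noindent In this paragraph $g$ is arbitrary. Take $n$ distinct elements of $\Tan(\F)$ and compose them with $\pi$. We obtain birational maps $\varphi_1,\ldots,\varphi_n\colon S\dashrightarrow\PP^2$ with $\varphi_i(z)\in\gamma(z)$. Choose a general line $\Lambda\subset\PP^2$, and let $\lambda_i\subset S$ be its strict transform by $\varphi_i$.

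\noindent The line $\Lambda$ is also a general point of $\check\PP^2$. It has $d$ preimages $z_1,\ldots,z_d$, at which $\gamma$ is \'etale. These are the base points of the pencil formed by the polar curves of the points of $\Lambda$. Let $Z$ be the blow-up of $S$ at the $z_k$, with exceptional curves $\varepsilon_k$. The pencil becomes a morphism
$$f\colon Z\to\Lambda,\qquad z\mapsto\gamma(z)\cap\Lambda,$$
whose fibres have class $L-\sum\varepsilon_k$. Let $\tilde\lambda_i\subset Z$ be the strict transform of $\lambda_i$, and put
$$u_i=A\cdot\lambda_i,\qquad t_{ij}=\tilde\lambda_i\cdot\tilde\lambda_j\quad(i\neq j).$$

\begin{lem}\label{numbers}
The $\tilde\lambda_i$ are distinct sections of $f$, and the $\lambda_i$ are smooth rational curves. One has $t_{ij}\geq 0$, $u_i\leq d-2$, and
$$L\cdot\lambda_i=d+1,\qquad\lambda_i^2=d-1-u_i,\qquad\lambda_i\cdot\lambda_j=d+t_{ij},\qquad\tilde\lambda_i^2=-1-u_i.$$
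\end{lem}

\begin{proof}
Let $p$ be a general point of $\Lambda$ and $z=\varphi_i^{-1}(p)$. The line $\gamma(z)$ contains $p$ and differs from $\Lambda$, so $f(z)=p$. Thus $\tilde\lambda_i$ is a section, and in particular a smooth rational curve. These sections are distinct because $\Lambda$ is general. Hence $t_{ij}\geq 0$.

Again because $\Lambda$ is general, $\varphi_i$ is a local isomorphism at each $z_k$. Since $\varphi_i(z_k)\in\gamma(z_k)=\Lambda$, the curve $\lambda_i$ passes through $z_k$ and is smooth there. It follows that $\lambda_i\simeq\tilde\lambda_i$, that $\lambda_i\cdot\lambda_j=d+t_{ij}$, that $\tilde\lambda_i^2=\lambda_i^2-d$, and that $L\cdot\lambda_i-d=1$. Adjunction gives $u_i=-2-\lambda_i^2+d+1$. Finally $\lambda_i^2\geq 1$, as $\lambda_i$ is a general member of the net that defines $\varphi_i$.
\end{proof}

\subsection{Two inequalities}

\noindent Assume from now on that $g\geq 1$. We introduce the quantities
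$$u=\frac1n\sum_iu_i,\qquad t=\frac1n\sum_{i\neq j}t_{ij},$$
where the second sum runs over ordered pairs, and
$$X=\frac{a^2}{d}-b,\qquad Y=u+2n+1+\frac nd-t,\qquad w=a+\frac ad-u.$$
By the Hodge index theorem, the opposite of the intersection form is a Euclidean scalar product $\langle\,,\rangle$ on the orthogonal complement of $L$ in $\mathrm{Pic}(S)\otimes\mathbb{R}$. This space has dimension $\rho-1$ and contains the vectors $v_i=\lambda_i-\frac{d+1}{d}L$. Lemma~\ref{numbers} gives
\begin{equation}\label{gram}
\langle v_i,v_i\rangle=u_i+3+\frac1d,\qquad\langle v_i,v_j\rangle=2+\frac1d-t_{ij}\quad(i\neq j).
\end{equation}

\begin{pro}\label{hodge}
One has $X\geq 0$, $Y\geq 0$ and $nw^2\leq XY$.
\end{pro}

\begin{proof}
Put $v=A-\frac adL$ and $v'=\sum v_i$. Then $\langle v,v\rangle=X$, $\langle v',v'\rangle=nY$ and $\langle v,v'\rangle=nw$. Apply the Cauchy--Schwarz inequality.
\end{proof}

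\begin{pro}\label{bmy}
Let $\alpha$ be a rational number with $\frac13\leq\alpha\leq 1$ and $2\alpha n\leq d$. Then
$$n\Big((2\alpha-\alpha^2)u+4\alpha-\alpha^2-\frac{\alpha^2}{2}\,t\Big)\leq 36+8a-4b.$$
\end{pro}

\begin{proof}
Let $D=\sum\tilde\lambda_i$. For a singular point $P$ of $D$, let $r_P$ be the number of sections through $P$, and put $I_P=\sum_{i\neq j}(\tilde\lambda_i\cdot\tilde\lambda_j)_P$. Thus $\sum_PI_P=nt$.

Call $P$ \textsl{mild} if it is an ordinary node or if $\alpha r_P<1$. At a mild point $r_P=2$, and $(Z,\alpha D)$ is log canonical. At any other singular point, either $r_P\geq 3$ or two sections are tangent. So at such a point
\begin{equation}\label{nonmild}
\alpha r_P\geq 1\qquad\text{and}\qquad I_P\geq 2r_P.
\end{equation}

Blow up each singular point $P$ that is not mild. Then blow up, successively, all the infinitely near points $Q$ over $P$ that lie on $r_Q\geq 2$ strict transforms of the sections. We obtain $\beta\colon W\to Z$, and Noether's formula gives
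$$I_P=r_P(r_P-1)+\sum_{Q\text{ over }P}r_Q(r_Q-1).$$
Let $\Delta$ be the sum of the reduced exceptional divisor and of $\alpha$ times the strict transform of $D$. It has normal crossings away from the mild points, so $(W,\Delta)$ is log canonical. As the sections are smooth, each $Q$ lies on only one exceptional curve. Consequently
\begin{equation}\label{logcan}
K_W+\Delta=\beta^*(K_Z+\alpha D)+\sum_{P\text{ not mild}}(2-\alpha r_P)E_P+\sum_Q(1-\alpha r_Q)E_Q,
\end{equation}
where $E_P$ and $E_Q$ are the total transforms of the exceptional curves.

The smooth part of $D$ has Euler characteristic $2n-\sum r_P$. By Theorem~\ref{langer}(1), the exceptional divisor contributes $0$ to $\eorb(W,\Delta)$, and a mild point contributes at most $(1-\alpha)^2$. Hence
$$\eorb(W,\Delta)\leq e_0:=e(Z)-2\alpha n+\sum_{P\text{ mild}}\alpha^2+\sum_{P\text{ not mild}}(\alpha r_P-1).$$
We have $e_0>0$, by \eqref{nonmild} and because $e(Z)\geq d+3$.

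We claim that $(K_W+\Delta)^2\leq 3e_0$. This is clear if $(K_W+\Delta)^2\leq 0$. Otherwise $K_W+\Delta$ is big, since its degree on a general fibre of $f$ is $a+\alpha n>0$, and Theorem~\ref{langer}(2) applies.

Now $K_Z^2=b-2a$ and $e(Z)=12-K_Z^2$, so $3e(Z)-K_Z^2=36+8a-4b$. Moreover $K_Z\cdot D=n(u-1)$ and $D^2=-n(u+1)+\sum I_P$. Using \eqref{logcan}, we obtain
$$0\leq 3e_0-(K_W+\Delta)^2=36+8a-4b-n\big((2\alpha-\alpha^2)u+4\alpha-\alpha^2\big)+\sum_P\theta_P,$$
with the following local terms. If $P$ is mild, then $\theta_P=3\alpha^2-\alpha^2I_P$, and this is at most $\alpha^2I_P/2$ because $I_P\geq 2$. If $P$ is not mild, then
\begin{align*}
\theta_P&=3(\alpha r_P-1)-\alpha^2I_P+(2-\alpha r_P)^2+\sum_{Q\text{ over }P}(1-\alpha r_Q)^2\\
&=1-\alpha r_P+\alpha^2r_P+\sum_{Q\text{ over }P}\big(1-(2\alpha-\alpha^2)r_Q\big).
\end{align*}
The terms of the last sum are negative, since $2\alpha-\alpha^2\geq 5/9$. So \eqref{nonmild} gives $\theta_P\leq\alpha^2r_P\leq\alpha^2I_P/2$. Altogether $\sum\theta_P\leq\alpha^2nt/2$, which proves the proposition.
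\end{proof}

\subsection{Proof of Theorem \ref{uniform}}

\noindent When $d\geq 10$, the relation \eqref{picard} forces $a>0$. If moreover $b=0$, we take $F$ as in Lemma~\ref{adjoint} and put $h_i=\lambda_i\cdot F$. This is a positive integer, because $\lambda_i^2>0$, and
\begin{equation}\label{hi}
u_i=\frac a2\,h_i\leq d-2.
\end{equation}

\subsubsection{Degree at least $24$}

\noindent Suppose that $d\geq 24$ and that there are $n=24$ tangent transformations. Then $Y\leq u+50\leq 3d$ and $X\leq a^2/d$. Proposition~\ref{hodge} gives $w^2\leq a^2/8$, whence
\begin{equation}\label{rough}
0.6\,a<u<1.4\,a,\qquad\text{and in particular}\qquad a<2d.
\end{equation}
Apply Proposition~\ref{bmy} with $\alpha=2/5$. Since $t\leq u+50-Y$, it yields
$$336\,u+48\,Y\leq 2436+200\,a-100\,b.$$
On the other hand $336\,w\leq 336\sqrt{XY/24}\leq 48\,Y+25\,X$. Adding these inequalities and using $u+w=a+a/d$, we get
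\begin{equation}\label{key}
136\,a+125\,b\leq 2436+\frac ad\,(25\,a-336).
\end{equation}
We shall see that $a$ is too large for this to hold.

\medskip
\noindent\textit{First case: $b>0$.} The Hodge index theorem gives $u_i^2\geq b\,\lambda_i^2\geq 23-u_i$. As $u_i\geq 0$, we get $u_i\geq 5$. By \eqref{gram}, the cosine of the angle between two of the $v_i$ is at most $\frac18(2+\frac1{24})$, which is less than $\cos\frac{2\pi}{5}$. The spherical caps of angular radius $\pi/5$ centred at the $24$ points $v_i/\|v_i\|$ are therefore disjoint. In the unit sphere of $\mathbb{R}^4$, such a cap fills the proportion
$$\frac15-\frac{1}{2\pi}\sin\frac{2\pi}{5}>\frac1{21}$$
of the volume. Hence the $v_i$ do not lie in a space of dimension $4$, and $\rho\geq 6$.

\noindent Now \eqref{picard} and Lemma~\ref{adjoint}(1) give $20\leq d-4\leq 2a-b\leq\frac32a+1$. As $a$ is even, $a\geq 14$; in particular $25a-336>0$. Substituting $b\geq a/2-1$ and $a/d<2$ in \eqref{key}, we find $148.5\,a\leq 1889$. So $a<13$, a contradiction.

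\medskip
\noindent\textit{Second case: $b=0$.} By \eqref{hi} and \eqref{rough}, the mean of the $h_i$ lies between $1.2$ and $2.8$. We claim that some $h_i$ equals $2$.

\noindent Suppose not. Since $(1+23\cdot 3)/24>2.8$, at least two of the $h_i$ equal $1$. Apply Proposition~\ref{hodge} to these two transformations alone:
$$2\Big(\frac a2+\frac ad\Big)^2\leq\frac{a^2}{d}\Big(\frac a2+5+\frac2d\Big).$$
This simplifies to $a\geq d-6$. Then \eqref{hi} gives $h_i\leq 2(d-2)/(d-6)<3$ for every $i$. So all the $h_i$ equal $1$, which contradicts the bound on their mean. The claim is proved.

\noindent Choose $i$ with $h_i=2$. Then $a=u_i=d-1-\lambda_i^2$, and $1\leq\lambda_i^2\leq 4$ by Lemma~\ref{adjoint}(2). As $a$ is even, $20\leq a\leq d$. But then \eqref{key} gives $111\,a\leq 2100$. So $a<19$, a contradiction.

\subsubsection{Degree at least $529$}

\noindent Suppose that $d\geq 529$ and that there are $n=13$ tangent transformations. Here $Y\leq u+28\leq 2d$, so $w^2\leq 2a^2/13$. Hence $u>a/2$ and $a<2d$. Proposition~\ref{bmy} with $\alpha=2/3$, together with $t\leq u+28-Y$, gives
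$$78\,u+26\,Y\leq 792+72\,a-36\,b.$$
Moreover $78\,w\leq 78\sqrt{XY/13}\leq 26\,Y+\frac92X$. Since $u+w\geq a$ and $X\leq a^2/d$, we obtain
\begin{equation}\label{key2}
6a+36\,b\leq 792+\frac{9a^2}{2d}.
\end{equation}
By \eqref{picard} we have $a\geq(d-9)/2\geq d/3$. If $a\leq d$, concavity gives $6a-\frac{9a^2}{2d}\geq\frac32d$, and \eqref{key2} implies $d\leq 528$. So $a>d$. If $b$ were zero, \eqref{hi} would force $h_i=1$ for all $i$, hence $u=a/2$. Therefore $b\geq a/2-1$. With $a<2d$, the inequality \eqref{key2} then gives $15\,a\leq 828$, which contradicts $a>d$.

\subsubsection{Small degrees}

\noindent It remains to bound $n$ in terms of $d$. By \eqref{gram} and $0\leq u_i\leq d-2$, we have $\|v_i\|^2\leq d+2$ and $\|v_i-v_j\|^2\geq 2$. By \eqref{picard} and $a\leq d^2$, the $v_i$ lie in a space of dimension at most $2d^2+9$. Comparing volumes of balls gives
$$n\leq\big(1+\sqrt{2d+4}\big)^{2d^2+9}.$$
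This bound is needed only for $d\leq 23$, so the theorem is proved.\qed

\section{Foliations of polar genus zero and periodic transformations}

\subsection{Focal foliations}

\begin{defi}
A foliation is \textsl{focal} if, in suitable affine coordinates, it is defined by a vector field
$$\big(c_0(x)-xc_2(x)\big)\frac{\partial}{\partial x}+\big(c_1(x)-yc_2(x)\big)\frac{\partial}{\partial y},$$
where the $c_i$ are polynomials, the map $c=(c_0:c_1:c_2)\colon\PP^1\to\PP^2$ is not constant, and $c_0-xc_2\neq 0$. We denote this foliation by $\F_c$.
\end{defi}

\noindent Geometrically, the tangents to $\F_c$ at the points of the vertical line of abscissa $x$ all pass through the focus $c(x)$. The polar curve of a general point $p$ meets this vertical line at a single moving point, which lies on the line joining $p$ to $c(x)$. So $\F_c$ has polar genus $0$.

\noindent Consider the finite group
$$\Gamma_c=\{\sigma\in\PGL_2(\C)\mid c\circ\sigma=c\}.$$
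For $\sigma\in\Gamma_c$, projecting the line of abscissa $x$ from $c(x)$ onto the line of abscissa $\sigma(x)$ defines a Jonqui\`eres transformation
\begin{equation}\label{formula}
\mathcal{T}_\sigma(x,y)=\Big(\sigma(x),\ y+\big(\sigma(x)-x\big)\,\frac{c_1(x)-yc_2(x)}{c_0(x)-xc_2(x)}\Big).
\end{equation}
The two lines have the same focus, so $\mathcal{T}_\sigma\in\Deck(\F_c)$.

\begin{eg}
Let $\Gamma\subset\PGL_2(\C)$ be finite, with quotient map $\kappa\colon\PP^1\to\PP^1$. Then $\Gamma\subset\Gamma_c$ exactly when $c$ factors through $\kappa$. The choice $c=(1:\kappa:0)$ gives the field $\frac{\partial}{\partial x}+\kappa(x)\frac{\partial}{\partial y}$. For $\kappa=x^{-3}$ one recovers the first cubic example of \cite{CD}. The homogeneous foliations of \cite{CD,BFMN} are also focal, since their tangents are parallel along each line through the origin.
\end{eg}

\begin{pro}\label{genuszero}
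Let $\F$ be a foliation of degree $d\geq 1$ and polar genus $0$.
\begin{enumerate}
\item The set $\Tan(\F)$ is infinite.
\item If $d\geq 5$ and $\Deck(\F)\neq\{\mathrm{id}\}$, then $\F$ is a focal foliation $\F_c$, and $\Deck(\F)=\{\mathcal{T}_\sigma\mid\sigma\in\Gamma_c\}$.
\end{enumerate}
\end{pro}

\begin{proof}
We use the notation of \S\ref{surface} and \S\ref{sections}. As $C$ is rational, $h^0(L)=d+2$. So $|L|$ maps $S$ birationally onto a surface of degree $d$ in $\PP^{d+1}$. By del Pezzo's theorem (\emph{see} \cite{EH}), this surface is the plane, the Veronese surface, or a rational normal scroll, possibly a cone. It is normal and finite over $\check\PP^2$, hence equal to $N$. In the Veronese case $d=4$ and $L$ is divisible by $2$. This is impossible, since Lemma~\ref{numbers} applied to $\pi$ gives a curve $\lambda$ with $L\cdot\lambda=5$.

Thus for $d\geq 2$ the surface $S$ is a Hirzebruch surface, with a ruling $(F_x)_{x\in\PP^1}$ whose class $F$ satisfies $L\cdot F=1$. For $d=1$ we have $S=\check\PP^2$, and we take any pencil of lines $(F_x)$. In both cases $\gamma$ maps $F_x$ isomorphically onto a line of $\check\PP^2$, that is, onto the set of lines through a point $c(x)\in\PP^2$. The map $c$ is not constant.

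Let $x\mapsto\ell_x$ be an isomorphism from $\PP^1$ onto a pencil of lines of $\PP^2$, such that $c(x)\notin\ell_x$ for general $x$. The map $\varphi$ that sends $z\in F_x$ to $\gamma(z)\cap\ell_x$ is birational, and $\varphi\circ\pi^{-1}\in\Tan(\F)$. Since $\varphi(F_x)=\ell_x$, distinct choices give distinct maps. This proves (1).

Assume $d\geq 5$. Then $F$ is the only ruling of $S$ with $L\cdot F=1$, and $L$ and $F$ form a basis of $\mathrm{Pic}(S)$. So $\Deck(\F)$ acts trivially on $\mathrm{Pic}(S)$. Apply Lemma~\ref{numbers} to the identity and to a non-trivial element of $\Deck(\F)$. The curves $\lambda_1$ and $\lambda_2$ have the same class, so $\lambda_1^2=\lambda_1\cdot\lambda_2\geq d\geq 5$. Put $h=\lambda_1\cdot F\geq 1$. From $L\cdot\lambda_1=d+1$ we get
$$\lambda_1\equiv hL+(d+1-hd)F,\qquad\lambda_1^2=h(2d+2-hd).$$
The last number is at most $4$ when $h\geq 2$. Hence $h=1$.

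So $\pi$ maps the general $F_x$ onto a line. These lines form a pencil, because only one of them passes through a general point. Choose affine coordinates in which $\pi(F_x)$ is the vertical line of abscissa $x$. The tangents to $\F$ along this line are the lines through $c(x)$. In particular they are not constant, so $c(x)\notin\pi(F_x)$, and $\F=\F_c$.

An element $\tau$ of $\Deck(\F)$ permutes the $F_x$ by a homography $\sigma$. The relation $\G\circ\tau=\G$ gives $c\circ\sigma=c$. The point $\tau(x,y)$ lies on the tangent at $(x,y)$ and has abscissa $\sigma(x)$. Therefore $\tau=\mathcal{T}_\sigma$.
\end{proof}

\subsection{Classification of the large groups}

\begin{thm}\label{classification}
Let $\F$ be a foliation of degree $d\geq 1$ on $\PP^2$. Assume that $\Deck(\F)$ has order at least $24$, or that it has order at least $13$ and $d\geq 529$. Then $\F$ is a focal foliation $\F_c$, and $\Deck(\F)$ consists of the transformations \eqref{formula} with $\sigma\in\Gamma_c$.
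\end{thm}

\begin{cor}\label{groups}
Let $G\subset\Bir(\PP^2)$ be a finite group of order at least $24$ with collinear orbits. Then $G$ preserves a pencil of lines. Either it preserves each line of the pencil, or it is linearly conjugate to a group of transformations \eqref{formula}. In particular $G$ is cyclic, dihedral, or isomorphic to $\mathfrak{S}_4$ or $\mathfrak{A}_5$.
\end{cor}

\begin{proof}[Proof of Theorem \ref{classification} and Corollary \ref{groups}]
The group $\Deck(\F)$ is contained in $\Tan(\F)$ and has order at most $d$. So Theorem~\ref{uniform} shows that $g=0$, and Proposition~\ref{genuszero}(2) gives the theorem. The corollary follows by Lemma~\ref{collinear}. For its last assertion, note that $G$ embeds in $\PGL_2(\C(x))$ in the first case and in $\PGL_2(\C)$ in the second.
\end{proof}

\begin{rem}
Thus no embedding of $\mathfrak{A}_6$, of $\mathrm{PSL}_2(\mathbb{F}_7)$ or of the Hessian group in $\Bir(\PP^2)$ has collinear orbits. The same holds for the group of order $42$ attached in \cite{CD} to the Jouanolou foliation.
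\end{rem}

\section{Foliations of high degree and trivolutions}

\noindent For the order $3$, the conclusion of Theorem~\ref{classification} fails in arbitrarily high degree.

\begin{thm}\label{exotic}
There are foliations $\F$ of arbitrarily large degree and of positive polar genus such that $\Deck(\F)$ contains an element of order $3$ that preserves no pencil of lines. For these foliations $\Tan(\F)$ has at least $6$ elements.
\end{thm}

\begin{proof}
The homography $\sigma(\xi)=1/(1-\xi)$ has order $3$. Put $\eta=\xi+\sigma(\xi)+\sigma^2(\xi)$, a function of degree $3$ in $\xi$. Then $\xi$, $\sigma(\xi)$ and $\sigma^2(\xi)$ are the roots of
$$\Phi(U)=U^3-\eta U^2+(\eta-3)U+1,$$
whose discriminant is $(\eta^2-3\eta+9)^2$. Consider the elliptic curve $V^2=\Phi(U)$ over $\C(\eta)$, which is familiar from the study of the simplest cubic fields (\cite{Wa}). At a root of $\eta^2-3\eta+9$ the polynomial $\Phi$ is a cube, so the fibre is of Kodaira type II. Hence the curve is not constant, and its group of rational points has no torsion. The point $P=(0,1)$ therefore has infinite order, and the degree in $\eta$ of the abscissa of $kP$ tends to infinity with $k$ (\emph{see} \cite[Chapters III and IV]{Si}).

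Fix $k\geq 1$. Write $kP=(U_k,V_k)$, and let $q\in\C(\eta)$ be the abscissa of $2kP$. The duplication formula reads
$$q-\xi=s(\xi)^2,\qquad\text{where}\qquad s=\frac{(U_k-\xi)^2-\Phi'(\xi)}{2V_k}\in\C(\xi).$$
Take $k$ large enough for $q$ to be non-constant. Let $\F$ be the foliation defined by
$$\frac{\partial}{\partial x}+2\big(x-s(y-x^2)\big)\frac{\partial}{\partial y}.$$
The functions $\xi=y-x^2$ and $z=x-s(\xi)$ are birational coordinates on the plane. Since $y-2zx+z^2=\xi+s^2=q$, the tangent to $\F$ at the point $(\xi,z)$ is the line of slope $2z$ and intercept $q-z^2$. So the Gauss map is birationally the map $(\xi,z)\mapsto(q,z)$. Its degree is $d=3\deg_\eta q$, which is unbounded, and $\mathcal{T}(\xi,z)=(\sigma(\xi),z)$ belongs to $\Deck(\F)$.

The polar curve of $(x_0,y_0)$ has equation
$$(z-x_0)^2=q+x_0^2-y_0.$$
For a general point, the right-hand side has $d\geq 3$ simple zeros as a function of $\xi$. So $g\geq 1$. The six maps that send $(\xi,z)$ to the point with affine coordinates
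$$x=z\pm s(\sigma^i(\xi)),\qquad y=x^2+\sigma^i(\xi)\qquad(i=0,1,2)$$
are distinct, birational and tangent to $\F$.

Finally, suppose that $\mathcal{T}$ preserves a pencil of lines, and choose new affine coordinates in which these lines are vertical. As $d>0$, the map $\mathcal{T}$ does not preserve each line. Fix a general abscissa. The ordinates $y_1$ of $\mathcal{T}$ and $y_2$ of $\mathcal{T}^2$ are homographic functions of $y$. Collinearity gives a linear relation between $y$, $y_1$ and $y_2$ with three non-zero coefficients. One of $y_1$, $y_2$ must then have its pole at infinity, so both are affine in $y$. The tangents to $\F$ along the vertical line therefore pass through a common point of $\PP^2$. So $\F$ is focal, which contradicts $g\geq 1$.
\end{proof}

\section{Foliations in higher dimension and finite groups}

\noindent A foliation by curves on $\PP^M$ has a Gauss map with values in the Grassmannian of lines. We say that a finite group $G\subset\Bir(\PP^M)$ is the \textsl{Galois group} of the foliation if the function field of the image of this map is $\C(\PP^M)^G$. Such a group has collinear orbits. The proof below lowers degrees by adding variables, in the spirit of \cite{BCW}.

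\begin{thm}\label{stable}
Let $G$ be a finite group of birational transformations of $\C^r$. For some $k$, the group $G\times\{\mathrm{id}\}$ acting on $\C^r\times\C^k$ is birationally conjugate to the Galois group of a foliation by curves on $\PP^{r+k}$. In particular every finite group is the Galois group of a foliation by curves.
\end{thm}

\begin{proof}
We may assume $r\geq 2$. Let $n$ be the order of $G$, and let $K=\C(x,f_1,\ldots,f_{r-1})$ be the function field of $\C^r$. After a general linear change of coordinates, $K=K^G(x)$. Let $\mu$ be the minimal polynomial of $x$ over $K^G$. Write $f_j$ as a polynomial in $x$ of degree less than $n$ over $K^G$, and add $x^n\mu(x)=0$. We get
$$f_j=\sum_{i=0}^{2n}a_{ji}x^i,\qquad a_{ji}\in K^G.$$
The field $K'$ generated over $\C$ by the $a_{ji}$ contains the coefficients of $\mu$, and $K=K'(x)$. So $[K:K']\leq n$, and $K'=K^G$.

Introduce $G$-invariant variables $z_{ji}$ for $1\leq j\leq r-1$ and $1\leq i\leq 2n$. Put $z_{j0}=z_{j,2n+1}=0$ and
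$$y_{ji}=a_{ji}+z_{ji}-x\,z_{j,i+1}\qquad(0\leq i\leq 2n).$$
Then $\sum_iy_{ji}x^i=f_j$. The field generated by $x$ and the $y_{ji}$ thus contains $K$, and by induction on $i$ it contains the $z_{ji}$. The number of these generators equals the transcendence degree of $K(z)$, so they are birational coordinates.

In these coordinates, consider the foliation defined by the rational vector field
$$\frac{\partial}{\partial x}-\sum_{j,i}z_{j,i+1}\frac{\partial}{\partial y_{ji}}.$$
Its tangent line has slopes $-z_{j,i+1}$ and intercepts $a_{ji}+z_{ji}$. These functions generate $K'(z)=K(z)^G$. For the last assertion, start from a faithful linear representation.
\end{proof}

\section{Conclusion}

\noindent Every involution has collinear orbits, while groups of order at least $24$ have them only in the ways listed in Corollary~\ref{groups}. We have not classified the intermediate orders. For the orders $13$ to $23$, a foliation that is not focal can occur only in degree at most $528$. What is the largest order of $\Deck(\F)$ for a foliation that is not focal? Is $\Deck(\F)$ always isomorphic to a subgroup of $\PGL_2(\C)$? The best bound in Theorem~\ref{uniform} for large degrees lies between $6$ and $12$; what is its value? Lastly, the dimension used in Theorem~\ref{stable} grows with the order of the group. In a fixed dimension, does a finite group with collinear orbits contain a cyclic subgroup of bounded index?

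\end{document}
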